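\documentclass[12pt]{amsart}

\usepackage{tikz}

\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Directed distances and branched surfaces]{Directed distances in the Bruhat graph and branched surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hultman showed that the chambers of the inversion arrangement of $w$ are equinumerous with the elements $u\leq w$ exactly when every such $u$ has the same directed and undirected distance to $w$ in the Bruhat graph. We determine the directed distance between any two elements of a symmetric or hyperoctahedral group. Two permutations define a system of closed plane curves, and their directed distance is the number of positions in which they differ minus the largest Euler characteristic of a branched surface bounded by these curves. It follows that the two distances agree exactly when every curve bounds a holomorphic disk. This can be tested in polynomial time, although computing the directed distance is NP-hard. We also show that the directed distance exceeds the undirected one by at most a logarithmic factor, and that this is sharp.
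\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group. Its {\bf Bruhat graph} has an edge $x\to tx$ whenever $t$ is a reflection and $tx$ is longer than $x$. The {\bf directed distance} $\ell_D(u,w)$ is the least number of edges in a directed path from $u$ to $w$, so it is finite exactly when $u\leq w$ in Bruhat order. Forgetting the directions gives the {\bf undirected distance} $\ell_T(u,w)$.

Let $c(w)$ be the number of chambers cut out by the hyperplanes of the inversions of $w$. Hultman, Linusson, Shareshian, and Sj\"ostrand~\cite{HLSS} proved Postnikov's conjecture that $c(w)\leq\#[\id,w]$, with equality in $S_n$ governed by four forbidden patterns. Hultman~\cite{Hult} then showed that, in any $W$, equality holds if and only if $\ell_D(u,w)=\ell_T(u,w)$ for all $u\leq w$. Woo~\cite{Woo} called such $w$ {\bf Hultman elements} and classified them in the hyperoctahedral group $B_n$.

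The two sides of Hultman's condition are not equally well understood. The undirected distance can be read off from the cycles of $w^{-1}u$. The directed distance is given by a recursion, and Dyer~\cite{Dyer} showed that it equals the undirected distance when $u=\id$. The classifications above concern all $u\leq w$ at once. They do not say when the distances agree for a single pair, how far apart they can be, or what their difference measures. The purpose of this paper is to answer these questions.

Given permutations $u$ and $w$, draw for each $i$ with $u(i)\neq w(i)$ a vertical segment from $(i,w(i))$ to $(i,u(i))$. Continue it by a horizontal segment from $(i,u(i))$ to the point of the graph of $w$ at the same height. We obtain a system $\Gamma(u,w)$ of closed oriented polygons, one for each nontrivial cycle of $w^{-1}u$, which may cross themselves and each other. A {\bf filling} of $\Gamma(u,w)$ is a compact surface $\Sigma$ with a map to the plane that is holomorphic in the interior and has boundary $\Gamma(u,w)$. For $u,w\in B_n\subseteq S_{2n}$, the system $\Gamma(u,w)$ is invariant under a half-turn. A {\bf symmetric filling} is a filling together with an involution lifting the half-turn, and $f(\Sigma)$ denotes the number of its fixed points. (Section~\ref{sect:fillings} has the full definitions, which are purely topological.)

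\begin{theorem*}
Let $u$ and $w$ be permutations that differ in exactly $m$ positions.
\begin{enumerate}
\item In $S_n$, we have $\ell_D(u,w)=\min\,(m-\chi(\Sigma))$, where $\Sigma$ ranges over the fillings of $\Gamma(u,w)$.
\item In $B_n\subseteq S_{2n}$, we have $\ell_D(u,w)=\min\,\frac12(m-\chi(\Sigma)+f(\Sigma))$, where $\Sigma$ ranges over the symmetric fillings of $\Gamma(u,w)$.
\end{enumerate}
In both cases, the minimum is over a nonempty set if and only if $u\leq w$.
\end{theorem*}

Thus, in $S_n$, the number $\ell_D(u,w)-m$ depends only on the isotopy class of $\Gamma(u,w)$. For instance, deleting the entries common to $u$ and $w$ does not change their directed distance. We draw three further consequences.

First, $\ell_D(u,w)=\ell_T(u,w)$ in $S_n$ if and only if each polygon of $\Gamma(u,w)$ bounds a holomorphic disk (Theorem~\ref{thm:disks}). Deciding which plane curves bound holomorphic disks is a classical problem of Loewner, solved by Titus~\cite{Titus}. Every rectilinear closed polygon with no two collinear sides becomes some $\Gamma(u,w)$ when its coordinates are replaced by their ranks. Hence Hultman's condition for a pair is exactly Loewner's problem for such polygons. We can test it in $O(n^4)$ steps.

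Second, $\ell_D=O(\ell_T\log \ell_T)$ for comparable pairs in $S_n$ and $B_n$ (Theorem~\ref{thm:log}). The large Boolean intervals of Ellenberg, Libedinsky, Plaza, Simental, and Williamson~\cite{ELPSW} show that this order of growth is attained. With a separate argument in the simply laced case, we find that all finite directed distances in a finite Coxeter group of rank $r$ are $O(r\log r)$.

Third, deciding whether $\ell_D(u,w)$ is at most a given integer is NP-complete (Theorem~\ref{thm:np}). Consequently, it is NP-hard to find the multiplicity of $1$ as a root of a Kazhdan--Lusztig $R$-polynomial of $S_n$.

Several ideas in this paper have appeared in other settings. In Heegaard Floer theory, it is known that positive domains in a grid diagram decompose into rectangles and that this describes Bruhat order~\cite{Sarkar,MS}. Branched surfaces with a given boundary were classified by Ezell and Marx~\cite{EzM}. The last sentence of the Main Theorem is therefore in essence known, and our contribution is the formula for the distance. The closest work in spirit is that of Honda, Tian, and Yuan~\cite{HTY}, who obtain Hecke algebras of type A by counting holomorphic curves according to their Euler characteristics. Their curves carry a second holomorphic map, to a disk, whereas our fillings are subject to no such constraint. Finally, Shor and Van Wyk~\cite{SVW} recognized the boundaries of immersed disks in polynomial time, and Eppstein and Mumford~\cite{EM} proved that recognizing the boundaries of immersed surfaces is NP-complete. Our hardness proof carries the construction of Eppstein and Mumford over to permutations.

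The proof of the Main Theorem passes through a combinatorial object that we call a sweep, which records the intersections of a filling with a moving vertical line. A sweep can be read as an undirected path in the Bruhat graph that has to visit certain checkpoints, and the main step is to show that the shortest such path has length $\ell_D(u,w)$. We do not have a formula of this kind in type D or in the exceptional types, and it would be interesting to find one.

Section~\ref{sect:prelim} sets up the two distances and defines fillings. We prove the Main Theorem in Section~\ref{sect:proof} and its consequences in Section~\ref{sect:conseq}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Undirected distance}

We use~\cite{BB} as our reference for Coxeter groups. The undirected distance is a metric on $W$ that is invariant under left and right multiplication, and we write $\ell_T(\pi)=\ell_T(\id,\pi)$. By a lemma of Carter~\cite[Lemma 2]{Carter}, $\ell_T(\pi)$ is the codimension of the fixed space of $\pi$. In particular, if $t$ is a reflection and $\ell_T(t\pi)>\ell_T(\pi)$, then every vector fixed by $t\pi$ is fixed by $\pi$.

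The group $S_n$ permutes a basis $e_1,\ldots,e_n$ of $\mathbb{R}^n$, and $\ell_T(\pi)$ is $n$ minus the number of cycles of $\pi$. For type B, put $\overline{a}=2n+1-a$ and $e_{\overline{a}}=-e_a$. The group $B_n$ consists of the $\pi\in S_{2n}$ with $\pi(\overline{a})=\overline{\pi(a)}$ for all $a$, and it acts by $\pi e_a=e_{\pi(a)}$. Here $\ell_T(\pi)$ is $n$ minus the number of pairs $\{C,\overline{C}\}$ of cycles of $\pi$ with $C\neq\overline{C}$. Bruhat order on $B_n$ is the restriction of Bruhat order on $S_{2n}$~\cite[Cor.~8.1.9]{BB}.

In either group, any two distinct values $a$ and $b$ are exchanged by a unique reflection $t_{a,b}$, whose hyperplane is orthogonal to $e_a-e_b$. In $B_n$, this reflection also exchanges $\overline{a}$ and $\overline{b}$. The simple reflections are the $t_{p,p+1}$.

\subsection{Directed distance}

We set $\ell_D(u,w)=\infty$ when $u\not\leq w$. The following recursion is a form of the usual one for $R$-polynomials.

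\begin{lemma}
\label{lem:recursion}
Let $s$ be a simple reflection with $sw<w$. Then
$$\ell_D(u,w)=\min\{\ell_D(su,sw),\ 1+\ell_D(u,sw)\}.$$
If also $su<u$, then $\ell_D(u,w)=\ell_D(su,sw)$.
\end{lemma}

\begin{proof}
Call an edge $x\to sx$ an $s$-edge. Since $s$ permutes the positive roots other than its own, left multiplication by $s$ preserves the direction of every other edge. Hence it matches the paths from $u$ to $w$ that have no $s$-edge with those from $su$ to $sw$ that have none.

Suppose a path from $u$ to $w$ has a last $s$-edge $x\to sx$. Deleting this edge and multiplying the rest of the path by $s$ gives a path from $u$ to $sw$ with one edge fewer. This shows that the left side is at least the right side.

Conversely, a path from $u$ to $sw$ can be extended by the edge $sw\to w$. Suppose a path from $su$ to $sw$ has a first $s$-edge $x\to sx$. Deleting this edge, multiplying the part before it by $s$, and appending $sw\to w$ gives a path of the same length from $u$ to $w$. The last statement holds because $su\to u$ is then an edge.
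\end{proof}

The polynomials $\widetilde{R}_{u,w}$ have nonnegative coefficients. For $sw<w$, they satisfy $\widetilde{R}_{u,w}=\widetilde{R}_{su,sw}$ if $su<u$ and $\widetilde{R}_{u,w}=\widetilde{R}_{su,sw}+q\widetilde{R}_{u,sw}$ otherwise. Moreover, $R_{u,w}(q)$ equals $\widetilde{R}_{u,w}(q^{1/2}-q^{-1/2})$ times a power of $q^{1/2}$~\cite[Section 5.3]{BB}. Comparing with Lemma~\ref{lem:recursion} recovers the known fact that, for $u\leq w$, the multiplicity of $1$ as a root of $R_{u,w}$ is $\ell_D(u,w)$.

\subsection{Fillings}
\label{sect:fillings}

We draw positions along the $x$-axis and values along the $y$-axis. A {\bf filling} of a system $\Gamma$ of closed oriented polygons is a compact oriented surface $\Sigma$, possibly disconnected or empty, with a continuous map $\phi:\Sigma\to\mathbb{R}^2=\mathbb{C}$ satisfying the following.
\begin{enumerate}
\item[(F1)] Near each interior point, $\phi$ has the form $z\mapsto z^d$ with $d\geq1$ in suitable oriented local coordinates.
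\item[(F2)] Near each boundary point, $\phi$ is injective.
\item[(F3)] The boundary circles of $\Sigma$ correspond bijectively to the polygons of $\Gamma$, and $\phi$ carries each circle once around its polygon in the given direction.
\end{enumerate}
Boundaries are oriented so that the surface is on the left. The finitely many points with $d>1$ are the {\bf branch points}. Pulling back the complex structure of the plane makes $\phi$ holomorphic on the interior. As $\phi$ is an open map there, every component of $\Sigma$ has nonempty boundary, and $\phi(\Sigma)$ lies in the convex hull of $\Gamma$. A point not on $\Gamma$ has as many preimages, counted with multiplicity, as the winding number of $\Gamma$ around it.

For $u,w\in B_n$, a {\bf symmetric filling} of $\Gamma(u,w)$ is a filling with a continuous involution $\iota$ of $\Sigma$ such that $\phi\circ\iota$ is $\phi$ followed by the half-turn about $(n+\frac12,n+\frac12)$. We let $f(\Sigma)$ be the number of fixed points of $\iota$.

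\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (1,1) rectangle (4,4);
\fill[white] (2,2) rectangle (3,3);
\draw[thick] (1,1) rectangle (4,4);
\draw[thick] (2,2) rectangle (3,3);
\draw[thick,->] (1,4) -- (1,2.4);
\draw[thick,->] (2,2) -- (2,2.6);
\foreach \x/\y in {1/1,2/3,3/2,4/4} \fill (\x,\y) circle (3pt);
\foreach \x/\y in {1/4,2/2,3/3,4/1} \draw[fill=white] (\x,\y) circle (3pt);
\begin{scope}[xshift=6cm]
\fill[gray!25] (1,4) -- (1,1) -- (3,1) -- (3,2) -- (4,2) -- (4,4) -- cycle;
\fill[gray!65] (2,2) rectangle (3,3);
\draw[thick] (1,4) -- (1,1) -- (3,1) -- (3,3) -- (2,3) -- (2,2) -- (4,2) -- (4,4) -- cycle;
\draw[thick,->] (1,4) -- (1,2.4);
\foreach \x/\y in {1/1,2/2,3/3,4/4} \fill (\x,\y) circle (3pt);
\foreach \x/\y in {1/4,2/3,3/1,4/2} \draw[fill=white] (\x,\y) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{\label{fig:curves}The systems $\Gamma(1324,4231)$ and $\Gamma(1234,4312)$. Black dots show $u$, white dots show $w$, and the shading shows winding numbers.}
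\end{figure}

\begin{example}
If $u\to w$ is an edge in $S_n$, then $\Gamma(u,w)$ is a counterclockwise rectangle. It is filled by a disk, and $m-\chi=2-1=1$.

The system $\Gamma(1324,4231)$ in Figure~\ref{fig:curves} is filled by an annulus. It cannot be filled by two disks, since its inner square runs clockwise. Hence the directed distance in $S_4$ is $4-0=4$, while the undirected distance is $2$. Both permutations also lie in $B_2$, and the half-turn has no fixed point on the annulus. In $B_2$, both distances are $2$.
\end{example}

\begin{example}
The system $\Gamma(1234,4312)$ is a single octagon that winds twice around the central square. It is filled by a disk with one branch point, so the directed distance is $4-1=3$.
\end{example}

\section{Proof of Main Theorem}
\label{sect:proof}

Throughout this section, $W$ is $S_n$ or $B_n$, and $u,w\in W$. We first give the outline and then supply the pieces in the subsections.

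\begin{proof}[Proof of the Main Theorem]
Section~\ref{sect:sweeps} defines the least cost $\sigma(u,w)$ of a sweep for $(u,w)$. Proposition~\ref{prop:sweep=dist} shows that $\sigma(u,w)=\ell_D(u,w)$. Propositions~\ref{prop:typeA} and~\ref{prop:typeB} show that $\sigma(u,w)$ is the minimum in (1) or (2), respectively. These statements include the case where the quantities are infinite.
\end{proof}

\subsection{Sweeps}
\label{sect:sweeps}

For $0\leq j\leq n$, let
$$U_j=\{u(1),\ldots,u(j)\},\qquad V_j=\{w(1),\ldots,w(j)\}.$$
In type B, each of $U_n$ and $V_n$ contains exactly one of $a$ and $\overline{a}$ for every $a$. A {\bf sweep} for $(u,w)$ is a sequence $\pi_0,\ldots,\pi_{n+1}$ in $W$ with $\pi_{n+1}=\id$ such that, for $0\leq j\leq n$,
\begin{enumerate}
\item[(S1)] $\pi_j(U_j)=V_j$, and $\pi_j(u(i))=w(i)$ for $j<i\leq n$;
\item[(S2)] $\pi_j(a)\geq a$ for all $a\in U_j$.
\end{enumerate}
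Note that (S1) forces $\pi_0=wu^{-1}$. The sweep is {\bf reduced} if $\pi_j$ fixes $U_j\cap V_j$ pointwise for all $j\leq n$. Its {\bf cost} is $\sum_{j=1}^{n+1}\ell_T(\pi_{j-1},\pi_j)$. We let $\sigma(u,w)$ be the least cost of a sweep, or $\infty$ if there is none.

We will modify sweeps by prescribing the image of one value. For $\pi\in W$ and values $a$ and $b$, define
$$\pi^{a\to b}=\begin{cases}\pi&\text{if }\pi(a)=b,\\ t_{b,\pi(a)}\,\pi&\text{otherwise.}\end{cases}$$

\begin{lemma}
\label{lem:forcing}
Fix values $a$ and $b$.
\begin{enumerate}
\item For all $\pi,\rho\in W$, we have $\ell_T(\pi^{a\to b},\rho^{a\to b})\leq\ell_T(\pi,\rho)$. The inequality is strict if exactly one of $\pi$ and $\rho$ sends $a$ to $b$.
\item Suppose that $\pi$ satisfies {\rm (S1)} for the index $j$, that $a\in U_j$ and $b\in V_j$, and that $\pi(a)\neq b$. Then $\pi^{a\to b}$ sends $a$ to $b$, sends $\pi^{-1}(b)$ to $\pi(a)$, and agrees with $\pi$ on the rest of $U_n$. In particular, it satisfies {\rm (S1)}.
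\end{enumerate}
\end{lemma}

\begin{proof}
For (1), by following a shortest undirected path, it suffices to treat $\rho=r\pi$ with $r$ a reflection. If both elements send $a$ to $b$, neither is changed. If only $\pi$ does, then $r=t_{b,\rho(a)}$, so $\rho^{a\to b}=\pi=\pi^{a\to b}$. The case where only $\rho$ does is symmetric. If neither does, put $c=\pi(a)$ and $c'=r(c)$, so that
$$\rho^{a\to b}=t_{b,c'}\,r\,t_{b,c}\,\pi^{a\to b}.$$
When $c=c'$, the product $t_{b,c'}rt_{b,c}$ is conjugate to $r$. Otherwise $r=t_{c,c'}$, and the normal vectors of the three reflections are linearly dependent. Their product then has determinant $-1$ and fixes a subspace of codimension at most $2$, so it is again a reflection.

For (2), the reflection $t_{b,\pi(a)}$ moves no element of $V_n=\pi(U_n)$ other than $b$ and $\pi(a)$.
\end{proof}

\begin{lemma}
\label{lem:reduced}
If $\sigma(u,w)$ is finite, then it is the cost of a reduced sweep.
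\end{lemma}

\begin{proof}
Among the sweeps of least cost, choose one with the most pairs $(j,a)$ such that $j\leq n$, $a\in U_j$, and $\pi_j(a)=a$. Suppose that $a\in U_k\cap V_k$ and $\pi_k(a)\neq a$. Replace $\pi_j$ by $\pi_j^{a\to a}$ for all $j\geq k$. Since $\pi_j^{-1}(a)\leq a\leq\pi_j(a)$, Lemma~\ref{lem:forcing}(2) shows that we obtain a sweep, and it has more such pairs. The step from $\pi_{k-1}$ to $\pi_k$ becomes longer by at most $1$. By Lemma~\ref{lem:forcing}(1), no later step becomes longer, and one of them becomes shorter because $\pi_{n+1}$ fixes $a$ while $\pi_k$ does not. This contradicts our choice.
\end{proof}

\subsection{Sweeps and directed distance}

\begin{proposition}
\label{prop:sweep=dist}
For all $u,w\in W$, we have $\sigma(u,w)=\ell_D(u,w)$.
\end{proposition}

\begin{proof}
If $w=\id$ and a sweep exists, then (S1) and (S2) force $U_j=\{1,\ldots,j\}$ for all $j$, so $u=\id$. As $\sigma(\id,\id)=0$, the proposition holds for $w=\id$. By induction on the length of $w$ and Lemma~\ref{lem:recursion}, it now suffices to prove that
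$$\sigma(u,w)=\min\{\sigma(su,sw),\ 1+\sigma(u,sw)\}$$
whenever $s$ is a simple reflection with $sw<w$.

Call $(p,p+1)$ a {\bf pair} of $s$ if $s=t_{p,p+1}$. In $S_n$ there is one pair, and in $B_n$ the only other possible pair is $(\overline{p+1},\overline{p})$. If $a<b$, then $s(a)<s(b)$ unless $(a,b)$ is a pair. Since $sw<w$, the smaller member of each pair precedes the larger in the one-line notation of $sw$.

Say that a sweep has a {\bf neck} if $p\in U_k$ and $\pi_k(p)=p+1$ for some $k\leq n$ and some pair $(p,p+1)$. If a sweep for $(u,w)$ has no neck, then conjugating all its terms by $s$ gives a sweep for $(su,sw)$ of the same cost. The same holds with $(u,w)$ and $(su,sw)$ interchanged.

First we show that $\sigma(u,w)\leq\sigma(su,sw)$. If $p+1$ is among the first $k$ values of $sw$, then so is $p$. If moreover $p$ is among the first $k$ values of $su$, then the $k$-th term of a reduced sweep for $(su,sw)$ fixes $p$. Hence such a sweep has no neck, and the inequality follows from Lemma~\ref{lem:reduced}.

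Next we show that $\sigma(u,w)\leq1+\sigma(u,sw)$. Let $(\rho_j)$ be a sweep for $(u,sw)$. Let $k\leq n$ be least such that $sV_k$ contains the larger member of a pair, and put $k=n+1$ if there is no such index. Define $\pi_j=s\rho_j$ for $j<k$ and $\pi_j=\rho_j$ for $j\geq k$. For $j<k$, condition (S1) is clear, and (S2) holds because $s$ decreases no element of $sV_j$. For $k\leq j\leq n$, the set $sV_j$ contains both members of a pair, and $s$ moves no other element of $sV_n$. Hence $sV_j=V_j$ and $sw(i)=w(i)$ for $j<i\leq n$. Therefore $(\pi_j)$ is a sweep for $(u,w)$, and its cost exceeds that of $(\rho_j)$ by at most $1$.

Finally, let $(\pi_j)$ be a reduced sweep of cost $\sigma(u,w)$. If it has no neck, then $\sigma(su,sw)\leq\sigma(u,w)$, and we are done. Otherwise, fix $k$ and $p$ as in the definition of a neck, and put
$$\pi_j'=\begin{cases}\pi_j&\text{if }j\leq k,\\ \pi_j^{p\to p+1}&\text{if }j\geq k.\end{cases}$$
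The two cases agree when $j=k$. Since $\pi_k$ sends $p$ to $p+1$ and $\pi_{n+1}$ does not, Lemma~\ref{lem:forcing}(1) shows that the sequence $(s\pi'_j)$ has cost at most $\sigma(u,w)-1$. It remains to check that it is a sweep for $(u,sw)$. Its last term is the identity because $\pi'_{n+1}=s$, and (S1) follows from Lemma~\ref{lem:forcing}(2).

To check (S2), let $a\in U_j$ and $b=\pi'_j(a)$. We need $s(b)\geq a$, which is clear if $b>a$. If $b<a$, then $j>k$, and Lemma~\ref{lem:forcing}(2) gives $a=\pi_j^{-1}(p+1)\leq p+1$ and $b=\pi_j(p)\geq p$. Hence $b=p$ and $s(b)=p+1=a$. If $b=a$, then the inequality can fail only when $a$ is the larger member of a pair. In type B we have $a\neq\overline{p}$, since $p\in U_n$. So, in both types, failure would require $a=b=p+1$. For $j\geq k$, this contradicts $\pi'_j(p)=p+1$. For $j<k$, it gives $p+1\in U_j\cap V_j\subseteq U_k\cap V_k$. Then $\pi_k$ fixes $p+1$, contradicting $\pi_k(p)=p+1$.
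\end{proof}

\subsection{Slicing a filling}

Let $P_j=U_j\setminus V_j$ and $Q_j=V_j\setminus U_j$. A vertical line with $j<x<j+1$ meets $\Gamma(u,w)$ at the heights in $P_j$, where the polygons run to the right, and at the heights in $Q_j$, where they run to the left. Call a bijection $\mu:P_j\to Q_j$ a {\bf matching} if $\mu(a)>a$ for all $a$. A reduced sweep amounts to an arbitrary choice of matchings $\mu_j:P_j\to Q_j$ for $0\leq j\leq n$, where $\mu_j$ is the restriction of $\pi_j$.

Fix a number $x_n$ with $n<x_n<n+1$. A {\bf partial filling} is a compact oriented surface $\Sigma'$ with a map $\phi$ to the half-plane $x\leq x_n$ satisfying (F1) and (F2), whose boundary consists of the part of $\Gamma(u,w)$ in this half-plane, traversed once, together with arcs on the line $x=x_n$. Cutting a filling along such a line, chosen to avoid the images of the branch points, leaves a partial filling. For $W=S_n$, partial fillings are the same as fillings.

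Given a partial filling, choose $x_j\in(j,j+1)$ for $0\leq j<n$ so that no branch point lies over the line $x=x_j$. The preimage of each of these $n+1$ lines is a compact $1$-manifold on which the height is locally injective. It is therefore a disjoint union of arcs, each running monotonically from a height in $P_j$ up to a height in $Q_j$. The arcs define matchings $\mu_j$, and hence a reduced sweep $(\pi_j)$. For $1\leq j\leq n$, the {\bf slab} $\Sigma_j$ is the preimage of the strip $x_{j-1}\leq x\leq x_j$. Let $m'$ be the number of $i\leq n$ with $u(i)\neq w(i)$.

\begin{lemma}
\label{lem:slice}
With this notation,
$$\chi(\Sigma')\leq m'-\sum_{j=1}^n\ell_T(\pi_{j-1},\pi_j),$$
and equality holds if every slab is a disjoint union of disks.
\end{lemma}

\begin{proof}
Let $A_j=P_{j-1}\cup\{u(j)\}$ if $u(j)\neq w(j)$, and let $A_j=P_{j-1}$ otherwise. The elements $\pi_{j-1}$ and $\pi_j$ agree on $U_n\setminus A_j$ and both send $U_n$ to $V_n$. Hence $\pi_{j-1}^{-1}\pi_j$ permutes $A_j$, and it has $\#A_j-\ell_T(\pi_{j-1},\pi_j)$ cycles there.

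We claim that these cycles correspond to the boundary circles of $\Sigma_j$. Each $a\in A_j$ labels a vertical piece of $\partial\Sigma_j$ directed from height $\pi_{j-1}(a)$ to height $a$. This piece is an arc over $x=x_{j-1}$ if $a\in P_{j-1}$, and it is the vertical side of $\Gamma(u,w)$ if $a=u(j)$. Follow the boundary from the end of this piece. If $a\in P_j$, it runs right to $x=x_j$, up an arc to height $\pi_j(a)$, and then left to the piece that starts at this height. If $a\notin P_j$, then $a\in U_j\cap V_j$, and the boundary runs horizontally to the piece that starts at height $a=\pi_j(a)$. In both cases the next label is $\pi_{j-1}^{-1}\pi_j(a)$. This accounts for the whole boundary and proves the claim.

Every component of $\Sigma_j$ has nonempty boundary. Hence $\chi(\Sigma_j)$ is at most the number of boundary circles, with equality exactly when $\Sigma_j$ is a disjoint union of disks. The lemma follows, because
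$$\chi(\Sigma')=\sum_{j=1}^n\bigl(\chi(\Sigma_j)-\#P_{j-1}\bigr)
\quad\text{and}\quad
\sum_{j=1}^n(\#A_j-\#P_{j-1})=m'.$$
\end{proof}

\subsection{Building a filling}

\begin{lemma}
\label{lem:build}
Every reduced sweep arises, with $x_j=j+\frac12$, from a partial filling whose slabs are disjoint unions of disks.
\end{lemma}

\begin{proof}
It suffices to build each slab with the prescribed arcs on its two sides, since we can then glue consecutive slabs along their arcs.

First consider a strip containing no vertical side of $\Gamma(u,w)$, with matchings $\mu,\mu':P\to Q$ prescribed on the left and on the right. If $\mu=\mu'$, take for each $a\in P$ a {\bf sheet}, meaning a rectangle that crosses the strip between the heights $a$ and $\mu(a)$. Otherwise, let $a$ be the largest element with $\mu(a)\neq\mu'(a)$, and define $d$ by $\mu(d)=\mu'(a)$. Then $d<a$, so the sheets of $a$ and $d$ both contain the height $a+\frac12$. Over a narrow strip on the left, slit these two sheets at this height, from a point inside the narrow strip to its right side. Glue the lower lip of each slit to the upper lip of the other. This creates one branch point and lowers the Euler characteristic by $1$. On the right side of the narrow strip we now see the matching obtained from $\mu$ by exchanging the images of $a$ and $d$.

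Repeat until we reach $\mu'$. Each exchange increases the number of cycles of $\mu^{-1}\mu'$ by one, so the surface we obtain has Euler characteristic equal to the original number of cycles. As in Lemma~\ref{lem:slice}, this is also its number of boundary circles. Hence it is a disjoint union of disks. This settles the case $u(j)=w(j)$.

Now suppose $u(j)<w(j)$. Over the strip from $x_{j-1}$ to $j+\frac14$, take the sheets of $\mu_{j-1}$ and the additional rectangle $[j,j+\frac14]\times[u(j),w(j)]$. If some sheet has its top at height $u(j)$, glue the bottom of the new rectangle to it. If some sheet has its bottom at height $w(j)$, glue the top of the new rectangle to it. We obtain a disjoint union of disks, each meeting the line $x=j+\frac14$ in one arc, and these arcs form a matching from $P_j$ to $Q_j$. Join this matching to $\mu_j$ by the first construction. Attaching a disk along a single boundary arc does not change the topological type of a surface, so the slab is a disjoint union of disks.

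The case $u(j)>w(j)$ is the mirror image. We start from the sheets of $\mu_j$ over the strip from $j-\frac14$ to $x_j$, attach the rectangle $[j-\frac14,j]\times[w(j),u(j)]$ in the same way, and join $\mu_{j-1}$ to the resulting matching from $P_{j-1}$ to $Q_{j-1}$.
\end{proof}

\begin{proposition}
\label{prop:typeA}
For $W=S_n$, the minimum of $m-\chi(\Sigma)$ over all fillings is $\sigma(u,w)$.
\end{proposition}

\begin{proof}
Here $m'=m$, and $\pi_n=\id$ in every reduced sweep. Hence the sum in Lemma~\ref{lem:slice} is the cost of the sweep, which gives $m-\chi(\Sigma)\geq\sigma(u,w)$. By Lemmas~\ref{lem:reduced} and~\ref{lem:build}, equality is attained whenever $\sigma(u,w)$ is finite.
\end{proof}

\subsection{Symmetric fillings}

In this subsection, $W=B_n$. Then $m=2m'$ and $Q_n=\overline{P_n}$. Let $h=\#P_n$. In a reduced sweep, $\pi_n$ interchanges the sets $P_n$ and $Q_n$ and fixes all other values.

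\begin{lemma}
\label{lem:involution}
If $\sigma(u,w)$ is finite, then it is the cost of a reduced sweep with $\pi_n^2=\id$.
\end{lemma}

\begin{proof}
Among the reduced sweeps of least cost, choose one that minimizes $\ell_T(\pi_n)$, and write $\pi=\pi_n$. Suppose that the set $X$ of values moved by $\pi^2$ is nonempty. It is stable under $\pi$ and under the bar map. Let $a$ be the largest element of $X\cap P_n$, so that $\overline{a}$ is the smallest element of $X\cap Q_n$. Put $b=\pi(a)$. Since $a\in X$, we have $b\neq\overline{a}$ and $\pi(\overline{b})\neq\overline{a}$.

Let $\pi'=\pi^{\overline{b}\to\overline{a}}$. We have $\overline{b}<\overline{a}$ and $\pi^{-1}(\overline{a})<\overline{a}<\pi(\overline{b})$. By Lemma~\ref{lem:forcing}(2), replacing $\pi$ by $\pi'$ gives another reduced sweep. Moreover, $\pi'$ exchanges $a$ and $b$, so it fixes the vector $e_a+e_b$, which $\pi$ does not fix. Carter's lemma gives $\ell_T(\pi')=\ell_T(\pi)-1$. The step from $\pi_{n-1}$ becomes longer by at most $1$, so the cost has not increased. This contradicts our choice.
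\end{proof}

\begin{proposition}
\label{prop:typeB}
For $W=B_n$, the minimum of $m-\chi(\Sigma)+f(\Sigma)$ over all symmetric fillings is $2\sigma(u,w)$.
\end{proposition}

\begin{proof}
Given a symmetric filling, choose $x_n<n+\frac12$ so that no branch point lies over the line $x=x_n$. Then $\Sigma$ is the union of a partial filling $\Sigma'$, its image under $\iota$, and a middle part $\Sigma''$ that contains all the fixed points. We have
$$\chi(\Sigma)=2\chi(\Sigma')+\chi(\Sigma'')-2h.$$
Let $(\pi_j)$ be a sweep obtained from $\Sigma'$. The boundary of $\Sigma''$ has one horizontal piece at each height $a\in P_n\cup Q_n$. This piece is joined to the piece at height $\pi_n(a)$, on the left if $a\in P_n$ and on the right if $a\in Q_n$. Hence the boundary circles of $\Sigma''$ correspond to the nontrivial cycles of $\pi_n$. If $\iota$ moves exactly $2e$ of these circles, then $\ell_T(\pi_n)=h-e$.

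A component of $\Sigma''$ moved by $\iota$ has Euler characteristic at most $1$ and contains at least one of these $2e$ circles. A component preserved by $\iota$ has Euler characteristic at most its number of fixed points, since the Euler characteristic is at most $1$ and is even if there is no fixed point. Thus $\chi(\Sigma'')\leq 2e+f(\Sigma)$. Together with Lemma~\ref{lem:slice}, this gives
$$m-\chi(\Sigma)+f(\Sigma)\geq2\sum_{j=1}^n\ell_T(\pi_{j-1},\pi_j)+2(h-e)\geq2\sigma(u,w).$$

Conversely, take a sweep as in Lemma~\ref{lem:involution} and build $\Sigma'$ by Lemma~\ref{lem:build}. If $\pi_n(a)=b$, then $\pi_n(\overline{b})=\overline{a}$, so the half-turn permutes the arcs over $x=n+\frac12$. Gluing $\Sigma'$ to a rotated copy of itself along these arcs gives a symmetric filling $\Sigma$ with $\chi(\Sigma)=2\chi(\Sigma')-h$. It has one fixed point for each $a\in P_n$ with $\pi_n(a)=\overline{a}$, so $2\ell_T(\pi_n)=h+f(\Sigma)$. The equality case of Lemma~\ref{lem:slice} now gives $m-\chi(\Sigma)+f(\Sigma)=2\sigma(u,w)$.
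\end{proof}

\section{Comparing the two distances}
\label{sect:conseq}

\subsection{Hultman's condition}

Let $u\leq w$ in $S_n$, and suppose that $\Gamma(u,w)$ has $k$ polygons. Then $\ell_T(u,w)=m-k$. A filling with $r$ components of total genus $g$ has Euler characteristic $2r-2g-k$, and $r\leq k$. The Main Theorem therefore says that
\begin{equation}
\label{eq:gap}
\ell_D(u,w)-\ell_T(u,w)=2\min_\Sigma\,(g+k-r).
\end{equation}

To test whether this vanishes, we use the classical description of minimal factorizations of a cycle by dissections. For a polygon of $\Gamma(u,w)$, list the positions of its vertical sides and the heights of its horizontal sides in order as $i_1,a_1,\ldots,i_p,a_p$. Thus $a_q=u(i_q)=w(i_{q+1})$, with indices modulo $p$. Write these labels in order on the vertices of a convex $2p$-gon. In any dissection of it into quadrilaterals by noncrossing diagonals, positions and heights alternate around each quadrilateral. Call the quadrilateral that reads $i,a,j,b$ in this cyclic order {\bf positive} if $(j-i)(b-a)>0$.

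\begin{theorem}
\label{thm:disks}
For $u,w\in S_n$, the following are equivalent, and they can be tested in $O(n^4)$ steps.
\begin{enumerate}
\item $\ell_D(u,w)=\ell_T(u,w)$.
\item Each polygon of $\Gamma(u,w)$, taken by itself, is filled by a disk.
\item Each of the labeled convex polygons has a dissection into positive quadrilaterals.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (1) and (2) implies $u\leq w$, so they are equivalent by~\eqref{eq:gap}.

Let $u'$ be obtained from $u$ by exchanging the entries in positions $i$ and $j$. Then $\ell_T(u',w)<\ell_T(u,w)$ exactly when $i$ and $j$ belong to the same polygon. In that case, the labeled polygons of $(u',w)$ are obtained from those of $(u,w)$ by cutting out the quadrilateral $i,u(i),j,u(j)$ and discarding any piece with only two vertices. This quadrilateral is positive exactly when $u\to u'$ is an edge. By induction on $\ell_T(u,w)$, we see that (1) implies (3).

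Conversely, a dissection of the $2p$-gon has $p-1$ quadrilaterals, so one of them contains two of the $p$ sides $i_qa_q$. This quadrilateral has the form $i,u(i),j,u(j)$, and the same induction shows that (3) implies (1).

To test (3), we decide for each interval of consecutive vertices, in order of increasing size, whether the polygon it spans has a positive dissection. There are $O(p^2)$ intervals, and for each one there are $O(p^2)$ choices of the quadrilateral on the chord that joins its ends.
\end{proof}

Combining this with Hultman's theorem~\cite{Hult} gives the following.

\begin{corollary}
A permutation $w$ satisfies $c(w)=\#[\id,w]$ if and only if, for every $u\leq w$, each polygon of $\Gamma(u,w)$ is filled by a disk.
\end{corollary}

\subsection{The size of the gap}

\begin{theorem}
\label{thm:log}
If $u<w$ in $S_n$ or $B_n$, and $u$ and $w$ differ in $m$ positions, then
$$\ell_D(u,w)\leq2m(\lceil\log_2m\rceil+1).$$
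\end{theorem}

Since $m\leq2\ell_T(u,w)$ in $S_n$ and $m\leq4\ell_T(u,w)$ in $B_n$, this gives $\ell_D=O(\ell_T\log\ell_T)$.

\begin{proof}
We choose matchings $\mu_j$ that change slowly with $j$. The sets $P_j$ and $Q_j$ lie in the set $X$ of the $m$ values moved by $wu^{-1}$. Put the elements of $X$, in increasing order, at the leaves of a binary tree of depth $L=\lceil\log_2m\rceil$. Given disjoint sets $P,Q\subseteq X$, form pairs from the leaves upward as follows. At each node, choose a maximal set of disjoint pairs $(a,b)$, where $a\in P$ is left over from the child with the smaller values and $b\in Q$ is left over from the other child.

Read the elements of $P$ as opening parentheses and those of $Q$ as closing parentheses. By induction, the numbers of elements of $P$ and of $Q$ left over at a node are the numbers of unmatched opening and closing parentheses in the word below that node. For $(P_j,Q_j)$, the whole word is balanced, by the rank criterion for $u\leq w$~\cite[Thm.~2.1.5]{BB}. Hence every such choice of pairs is a matching from $P_j$ to $Q_j$.

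Suppose that one element is inserted into or deleted from $P$ or $Q$. We repair the pairs along the path from its leaf to the root, and we claim that at each node we create at most one pair and change the leftover set by one element. If the leftover set of a child gains an element, we pair this element with an available partner if possible, and otherwise leave it over. If the leftover set of a child loses an element that is unpaired at the node, nothing needs repair. If it loses an element that is paired at the node, we treat the partner as newly gained. This proves the claim, so at most $L$ pairs are created in all.

We pass from $(P_{j-1},Q_{j-1})$ to $(P_j,Q_j)$ by two such changes if $u(j)\neq w(j)$ and by none otherwise. In the second case, the resulting reduced sweep has $\pi_j=\pi_{j-1}$. In the first case, $\pi_j$ and $\pi_{j-1}$ can differ on $U_n$ only at $u(j)$, at $w(j)$, and at the smaller members of the new pairs. Hence $\ell_T(\pi_{j-1},\pi_j)\leq2L+2$. The cost is at most $m(2L+2)$ in $S_n$, and it is at most $\frac m2(2L+2)+\frac m2$ in $B_n$. Now apply Proposition~\ref{prop:sweep=dist}.
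\end{proof}

\begin{example}
For $n=2^k$, Ellenberg, Libedinsky, Plaza, Simental, and Williamson~\cite{ELPSW} found a Boolean interval $[u,w]$ of rank $\frac12n\log_2n$ in $S_n$. By a theorem of Brenti~\cite{Brenti}, an interval of rank $d$ with no subinterval isomorphic to the Bruhat order of $S_3$ has $R$-polynomial $(q-1)^d$. Hence $\ell_D(u,w)=\frac12n\log_2n$, while $\ell_T(u,w)<n$. As $S_n$ is a standard parabolic subgroup of $B_n$, Theorem~\ref{thm:log} is sharp up to a constant factor in both types.
\end{example}

For simply laced groups, there is also a bound in terms of the size of the interval. Its proof uses a minimal reflection, as in the generalized lifting property of Tsukerman and Williams~\cite{TW} and of Caselli and Sentinelli~\cite{CS}. The identities~\eqref{eq:lifting} below are the counterpart for distances of the recursion for $R$-polynomials that accompanies this property.

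\begin{proposition}
\label{prop:simplylaced}
If $W$ is finite and simply laced and $u\leq w$, then $2^{\ell_D(u,w)}\leq\#[u,w]$.
\end{proposition}

\begin{proof}
Let $I(x)$ be the set of positive roots $\alpha$ with $x^{-1}\alpha$ negative. For any $u$ and $w$, call $\beta\in I(w)\setminus I(u)$ {\bf minimal} if it is not the sum of a root in $I(w)\setminus I(u)$ and a positive root. We claim that the reflection $t$ in a minimal root satisfies
\begin{equation}
\label{eq:lifting}
\begin{split}
\ell_D(tu,w)&=\ell_D(u,tw),\\
\ell_D(u,w)&=\min\{\ell_D(tu,tw),\ 1+\ell_D(u,tw)\}.
\end{split}
\end{equation}
We use induction on the height of $\beta$. If $\beta$ is simple, this is Lemma~\ref{lem:recursion}. Otherwise, choose a simple root $\alpha$, with reflection $s$, such that $\gamma=s\beta=\beta-\alpha$. By minimality, neither $\alpha$ nor $\gamma$ is in $I(w)\setminus I(u)$. Since $\beta\in I(w)$, one of them lies in $I(w)$ and hence in $I(u)$. Since $\beta\notin I(u)$, the other lies in neither set. As $t\alpha=-\gamma$, it follows that $s$ is a left descent of all of $u,w,tu,tw$ or of none. By Lemma~\ref{lem:recursion}, multiplying these four elements by $s$ changes none of the distances in~\eqref{eq:lifting}. Furthermore, $I(sw)\setminus I(su)=s(I(w)\setminus I(u))$. The root $\gamma$ is minimal in this set, because $\gamma-\alpha$ is not a root and $s$ permutes the positive roots other than $\alpha$. The claim follows by induction.

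Now let $u<w$, and put $k=\ell_D(u,w)$. The set $I(w)\setminus I(u)$ is nonempty, so it has a minimal root, and the corresponding reflection satisfies $u<tu$ and $tw<w$. If $tu\leq tw$, then $[tu,tw]$ is a proper subinterval of $[u,w]$ with $\ell_D(tu,tw)\geq k$. If not, then $\ell_D(u,tw)=\ell_D(tu,w)=k-1$, and the subintervals $[u,tw]$ and $[tu,w]$ are disjoint. In either case, the proposition follows by induction on $\#[u,w]$.
\end{proof}

\begin{corollary}
There is a constant $C$ such that $\ell_D(u,w)\leq Cr\log(r+1)$ whenever $u\leq w$ in a finite Coxeter group of rank $r$.
\end{corollary}

\begin{proof}
Directed distance is additive over irreducible factors. Proposition~\ref{prop:simplylaced} bounds it by $\log_2\#W$ in types A and D, and Theorem~\ref{thm:log} covers type B. In a dihedral group it is at most $2$, and only finitely many irreducible groups remain.
\end{proof}

\subsection{Computing the directed distance}

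We use the fact that it is NP-complete to decide whether a finite family of axis-parallel rectangles can be colored with three colors so that rectangles of the same color are disjoint~\cite{IA,RN}. The idea of encoding a coloring by holes in three disks is due to Eppstein and Mumford~\cite{EM}.

\begin{theorem}
\label{thm:np}
Given $u,w\in S_n$ and an integer $d$, it is NP-complete to decide whether $\ell_D(u,w)\leq d$. This remains true if $w^{-1}u$ is required to be an involution.
\end{theorem}

\begin{proof}
The problem is in NP, since a directed path has at most $\binom n2$ edges.

Let $R_1,\ldots,R_k$ be closed axis-parallel rectangles. Enlarging them slightly, we may assume that no two of their sides are collinear, without changing which of them meet. Surround them by three strictly nested rectangles $D_1,D_2,D_3$, and replace all coordinates by their ranks, which lie between $1$ and $n=2k+6$. Let the graph of $u$ consist of the lower left and upper right corners of the $D_i$ and the upper left and lower right corners of the $R_i$. Let the graph of $w$ consist of the remaining corners. Then $w^{-1}u$ is an involution, and $m=n$. The system $\Gamma(u,w)$ consists of the boundaries of the $D_i$, run counterclockwise, and those of the $R_i$, run clockwise. By the Main Theorem, $\ell_D(u,w)\leq3k+3$ if and only if some filling has $\chi(\Sigma)\geq3-k$.

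Given a coloring, remove from each $D_i$ the interiors of the rectangles of color $i$. The disjoint union of the three resulting surfaces is a filling with Euler characteristic $3-k$.

Conversely, suppose that a filling has $\chi(\Sigma)\geq3-k$. Near the boundary circle corresponding to $R_i$, the surface is mapped to the outside of $R_i$, so we can glue a copy of $R_i$ to this circle. Doing so for all $i$ gives a filling of the boundaries of $D_1,D_2,D_3$ with Euler characteristic at least $3$. It has three boundary circles, so it consists of three disks. The boundary of each disk has winding number $1$ around the points it encloses, so these points have only one preimage in that disk. Hence rectangles glued into the same disk are disjoint in the plane, and the three disks give a coloring.
\end{proof}

Since $S_n$ is a standard parabolic subgroup of the Coxeter groups of types $B_n$ and $D_n$, computing directed distances is NP-hard in these types as well. By the remark following Lemma~\ref{lem:recursion}, so is computing the multiplicity of $1$ as a root of $R_{u,w}$.

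\end{document}
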